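\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Short constructions of matrices with a prescribed number of invertible submatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For which triples $(n,r,b)$ is there an $r\times n$ matrix in which exactly $b$ of the $r\times r$ submatrices are invertible? Fan and Wong showed that every $b$ from $1$ to $\binom nr$ occurs if $r$ is large in terms of $n-r$, and also if $n-r\leq3$, with the exception of $(6,3,11)$. Both of their proofs depend on computer verification. We prove each result in about a page, by hand, over any infinite field. The proof of the first result does not use the second, and it gives an explicit bound on $r$.
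\end{abstract}

\section{Introduction}

Let $r\leq n$ be positive integers. There are $\binom nr$ ways to select $r$ columns from an $r\times n$ matrix of rank $r$, and at least one selection is invertible. Can the number of invertible selections be prescribed at will? Following Fan and Wong \cite{fanwong}, we call an $r\times n$ matrix with exactly $b\geq1$ invertible $r\times r$ submatrices an \textit{$(n,r,b)$-matrix}, and we call $k=n-r$ its \textit{corank}.

The question comes from matroid theory. The columns of an $(n,r,b)$-matrix form a matroid of rank $r$ on $n$ elements with $b$ bases, and Welsh \cite{welsh} asked whether such a matroid exists whenever $1\leq b\leq\binom nr$. De Mier found that there is none for $(6,3,11)$. Her example is reported by Mayhew and Royle \cite[Section~8.2]{mayhewroyle}, who conjectured that no other triple fails. Fan and Wong extended this conjecture to matrices.

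\begin{conjecture}[\cite{fanwong}]\label{conj}
If $1\leq b\leq\binom nr$ and $(n,r,b)\neq(6,3,11)$, then there is an $(n,r,b)$-matrix.
\end{conjecture}

We work over an arbitrary infinite field $\F$, and we always write $n=r+k$. Appending a zero column to a matrix does not change $b$. Besides this remark, we need two elementary reductions. The first is the usual duality for representable matroids.

\begin{proposition}\label{dual}
For $k\geq1$, there is an $(n,r,b)$-matrix exactly when there is an $(n,k,b)$-matrix.
\end{proposition}

\begin{proof}
Row operations and column permutations preserve $b$ and bring an $(n,r,b)$-matrix to the form $(I_r|M)$. Expanding along the columns taken from $I_r$ matches its $r\times r$ minors, up to sign, with the minors of $M$ of all orders, where the empty minor is $1$. The same holds for the $k\times k$ minors of $(I_k|M^\top)$, so this is an $(n,k,b)$-matrix. The converse is symmetric.
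\end{proof}

The block $M$ in this proof has exactly $b$ invertible square submatrices. It is what \cite{fanwong} calls an $(r,k,b)^*$-matrix, so each theorem below also yields such a matrix. The second reduction lets us assume that few submatrices are singular.

\begin{lemma}\label{reduce}
Let $k\geq1$ and $1\leq b\leq\binom nk$. Let $m$ be the least positive integer with $b\leq\binom mk$, and put $d=\binom mk-b$. Then
$$0\leq d<\binom{m-1}{k-1}.$$
If some $k\times m$ matrix has exactly $d$ singular $k\times k$ submatrices, that is, if there is an $(m,k,b)$-matrix, then there is an $(n,r,b)$-matrix.
\end{lemma}

\begin{proof}
The bound follows from $b>\binom{m-1}{k}$ and Pascal's rule. Since $m\leq n$, we can append $n-m$ zero columns to an $(m,k,b)$-matrix and apply Proposition~\ref{dual}.
\end{proof}

Our purpose is to give simple proofs of two theorems of Fan and Wong. The first is their main theorem \cite[Theorem~1.8]{fanwong}, here with an explicit bound. The second is \cite[Theorem~4.4]{fanwong}.

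\begin{theorem}\label{main}
Let $k\geq2$ and $R=(k^3+k^2)^{k^2}$. If $r\geq R$, then an $(r+k,r,b)$-matrix exists for every $b$ with $1\leq b\leq\binom{r+k}{k}$.
\end{theorem}

\begin{theorem}\label{three}
Conjecture~\ref{conj} is true when $b\leq\binom{r+3}{3}$. In particular, it is true when $k\leq3$.
\end{theorem}

The central idea of Section~\ref{large} is due to Fan and Wong \cite[Section~3]{fanwong}: create the singular submatrices by putting disjoint blocks of vectors on hyperplanes, and choose the block sizes greedily. To reach the small values of $b$, they descend through the coranks $k-1,\dotsc,3$. Their proof of Theorem~\ref{main} therefore rests on Theorem~\ref{three}, and on the computer checks and tables of matrices behind it. We avoid all of this by noting that, for fixed $k$, the hyperplane construction misses only boundedly many values of $b$, and corank $1$ already supplies them. We also replace their determinant evaluations and Zariski density argument by choosing one vector at a time, and their iterated estimates by a single induction.

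Theorem~\ref{main} thus needs only the reductions above, the trivial case $k=1$, and Section~\ref{large}. Theorem~\ref{three} is proved independently in Sections~\ref{corank2} and~\ref{corank3}. There we use repeated vectors, as \cite{fanwong} does, but one construction serves all ranks at once. We know of no earlier proofs of either theorem apart from those in \cite{fanwong}.

\section{Existence of $(n,r,b)$-matrices with corank at most $2$}\label{corank2}

The following is \cite[Theorem~2.2]{fanwong}. After Lemma~\ref{reduce}, it comes down to division by $3$.

\begin{theorem}\label{two}
If $k\leq2$ and $1\leq b\leq\binom nr$, then there is an $(n,r,b)$-matrix.
\end{theorem}

\begin{proof}
For $k=0$, take $I_r$. For $k=1$, apply Lemma~\ref{reduce} to a row of $b$ ones.

For $k=2$, Lemma~\ref{reduce} gives $d\leq m-2$. Write $d=3q+u$ with $0\leq u\leq2$, so that $3q+2u\leq m$. Choose $x_1,\dotsc,x_m\in\F$ so that $q$ values occur three times each, $u$ values occur twice each, and no other value is repeated. Exactly $3q+u=d$ pairs of the columns $(1,x_j)^\top$ are dependent, as required.
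\end{proof}

\section{Existence of $(n,r,b)$-matrices with large rank}\label{large}

In this section, $k\geq2$ and $c=k^2(k+1)$. The first lemma realizes any sum $\sum_i\binom{s_i}{k}$ as a number of singular submatrices, using $\sum_is_i$ columns. The second shows that few columns are needed.

\begin{lemma}\label{blocks}
Given positive integers $s_1,\dotsc,s_\ell$, there is a list of vectors in $\F^k$, divided into blocks of sizes $s_1,\dotsc,s_\ell$, such that $k$ of the vectors are dependent if and only if they belong to the same block.
\end{lemma}

\begin{proof}
Build the blocks in order. Before starting block $i$, choose a hyperplane $H_i$ through the origin that contains none of the vectors chosen so far. Then choose the vectors of block $i$ one at a time in $H_i$, avoiding every subspace that is spanned by earlier vectors and does not contain $H_i$. The zero subspace is among these, so all the vectors are nonzero. Both kinds of choice are possible because a vector space over $\F$ is not a finite union of proper subspaces.

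Any $k$ vectors of block $i$ lie in $H_i$ and are dependent. Conversely, suppose that $k$ of the vectors are dependent, and let $S$ be a minimal dependent subset of them. Let $v$ be the last vector of $S$, say in block $i$. The span of $S\setminus\{v\}$ contains $v$, so it contains $H_i$ by the choice of $v$. Comparing dimensions, this span equals $H_i$ and $|S|=k$. Since $H_i$ contains no vector from an earlier block, $S$ lies in block $i$.
\end{proof}

\begin{lemma}\label{greedy}
Every integer $d\geq0$ is a sum $\sum_i\binom{s_i}{k}$, where the $s_i$ are positive integers with $\sum_is_i\leq c\,d^{1/k}$.
\end{lemma}

\begin{proof}
We use induction on $d$, taking the empty sum for $d=0$. For $d\geq1$, let $s\geq k$ be the largest integer with $\binom sk\leq d$. Since $(s/k)^k\leq\binom sk$, we have $s\leq kd^{1/k}$. Also $d<\binom{s+1}{k}\leq(k+1)\binom sk$, so Bernoulli's inequality gives
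$$d-\binom sk\leq\Big(1-\frac1{k+1}\Big)d\leq\Big(1-\frac kc\Big)^kd.$$
By induction, $d-\binom sk$ has a representation with $\sum_is_i\leq(c-k)d^{1/k}$. Adjoin $s$ to it.
\end{proof}

\begin{theorem}\label{blarge}
If $c^{k^2}\leq b\leq\binom nk$, then there is an $(n,r,b)$-matrix.
\end{theorem}

\begin{proof}
Take $m$ and $d$ from Lemma~\ref{reduce}. Then $m^k\geq b\geq c^{k^2}$, so $c\leq m^{1/k}$. Moreover $d\leq m^{k-1}$, so $c\,d^{1/k}\leq m$. By Lemma~\ref{greedy}, $d=\sum_i\binom{s_i}{k}$ with $\sum_is_i\leq m$. Adding terms $s_i=1$, which contribute nothing to $d$, we may assume that $\sum_is_i=m$. The vectors of Lemma~\ref{blocks} are now the columns of a $k\times m$ matrix with exactly $d$ singular $k\times k$ submatrices, and Lemma~\ref{reduce} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Note that $R=c^{k^2}$. If $b\geq R$, use Theorem~\ref{blarge}. Otherwise $b<r$, so the case of corank $1$ in Theorem~\ref{two} gives an $(r+1,r,b)$-matrix. Append $k-1$ zero columns.
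\end{proof}

\section{Existence of $(n,r,b)$-matrices with corank at most $3$}\label{corank3}

For $k=3$, our columns will be several copies of $(0,0,1)^\top$, together with the vectors $(1,x,y)^\top$ for $(x,y)$ in a finite set $X\subset\F^2$. A \textit{stack} of $X$ is a nonempty intersection of $X$ with a vertical line. A \textit{nonvertical triple} is a set of three points of $X$ on a nonvertical line. The next lemma shows how to control both.

\begin{lemma}\label{plane}
Let $p\geq4$ and $q,u,w\geq0$ be integers such that either
\begin{enumerate}
\item[\textup{(a)}] $u\leq2$, $3q+u\leq p-2$ and $w\leq p-4$; or
\item[\textup{(b)}] $p\leq5$, $q=0$ and $u\leq w=p-3$.
\end{enumerate}
Then some set of $p$ points in $\F^2$ has exactly $w$ nonvertical triples, $q$ stacks of size $3$, $u$ stacks of size $2$, and no other stacks of size greater than $1$.
\end{lemma}

\begin{proof}
(a) The required number of stacks of size $1$ is $p-3q-2u\geq2-u\geq0$. Hence some of the stacks have total size four: take $2+2$ if $u=2$, take $3+1$ if $u\leq1$ and $q\geq1$, and take $2+1+1$ or $1+1+1+1$ otherwise. These stacks will be placed first.

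We add one stack at a time. Each goes on a vertical line $V$ that contains no earlier point and no intersection point of two lines spanned by earlier points. The nonvertical spanned lines then meet $V$ in distinct points. Call a nonvertical line \textit{ordinary} if it contains exactly two of the points placed so far. We put each point of the new stack either on no spanned line, or on an ordinary line, with different lines for different points. A nonvertical triple has at most one point on $V$, so the first option creates no new triple and the second creates exactly one.

Use the first option for the first four points. They span at least three ordinary lines. After that, the number of ordinary lines never decreases. Indeed, a point placed by the first option destroys none. A point placed on an ordinary line destroys only that one, and it forms a new ordinary line with each point of the earlier stacks off that line, of which there are at least two. So there are always enough ordinary lines for a whole stack, and we may use the second option for exactly $w$ of the remaining $p-4$ points.

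(b) Here $w\in\{1,2\}$. Take two nonvertical lines through a point $O$. Choose $O$, two more points on the first line, and $w$ more points on the second, exactly $u$ of which share a vertical line with a chosen point of the first. Any three chosen points include two on one of these lines, so there are exactly $w$ collinear triples.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
By Theorem~\ref{two}, we may assume that $k\geq3$. Suppose first that $b=11$. Then $r\geq3$, and $r$ and $k$ are not both $3$, so by Proposition~\ref{dual} we may assume that $r\geq4$. As $11\leq\binom{r+2}{2}$, we can append zero columns to the $(r+2,r,11)$-matrix of Theorem~\ref{two}.

Now let $b\neq11$. Since $b\leq\binom{r+3}{3}$ and zero columns may be appended, it suffices to treat $k=3$. By Lemma~\ref{reduce}, we need an $(m,3,b)$-matrix, where $\binom{m-1}{3}<b\leq\binom m3$. Theorem~\ref{two} provides one if $m\leq5$, so let $m\geq6$.

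Take $t$ copies of $(0,0,1)^\top$ and the $p=m-t$ columns $(1,x,y)^\top$ coming from a set as in Lemma~\ref{plane}. An invertible $3\times3$ submatrix consists either of three noncollinear points, or of one copy of $(0,0,1)^\top$ and two points in different stacks. The number of invertible submatrices is therefore
\begin{equation}\label{count}
g(t)-\big((3t+1)q+tu+w\big),\qquad\text{where }g(t)=\binom{m-t}{3}+t\binom{m-t}{2}.
\end{equation}
It remains to choose $t,q,u,w$ so that this equals $b$.

Since $g(1)=\binom m3$ and $g(m-1)=0$, there is a $t$ with $1\leq t\leq m-2$ and $g(t+1)<b\leq g(t)$. Put $e=g(t)-b$. We have $g(t)-g(t+1)=t(p-1)$ by Pascal's rule, and $b>\binom{p+t-1}{3}\geq\binom p3+(t-1)\binom p2+\binom{t-1}{2}p$ by Vandermonde's identity. Hence
\begin{equation}\label{bounds}
0\leq e<t(p-1)\qquad\text{and}\qquad e<\frac p2\big(p-1-(t-1)(t-2)\big).
\end{equation}
Take $q$ as large as possible, and then $u\leq2$ as large as possible, in the expression
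$$e=(3t+1)q+tu+w,\qquad q,u,w\geq0.$$
Then $w\leq t$, and the first bound in \eqref{bounds} gives $3q+u\leq p-2$. The second gives $p\geq(t-1)(t-2)+2$, which is at least $t+4$ when $t\geq4$. Together with $p+t\geq6$, this shows that $p\geq4$ always, and that $p\geq t+4$ except for the five pairs $(t,p)$ below.

If $w\leq p-4$, then Lemma~\ref{plane}(a) applies, and \eqref{count} equals $b$. If not, then $p<t+4$, and \eqref{bounds} leaves only the following cases.
\begin{center}
\begin{tabular}{|c|c|l|}
\hline
$(t,p)$ & bound on $e$ & $(q,u,w)$ with $w>p-4$\\
\hline
$(2,4)$ & $e\leq5$ & $(0,0,1)$, $(0,1,1)$, $(0,2,1)$\\
$(2,5)$ & $e\leq7$ & $(0,2,2)$\\
$(3,4)$ & $e\leq1$ & $(0,0,1)$\\
$(3,5)$ & $e\leq4$ & $(0,0,2)$\\
$(3,6)$ & $e\leq8$ & none\\
\hline
\end{tabular}
\end{center}
Lemma~\ref{plane}(b) covers every entry except $(0,2,1)$. For that entry, $m=6$ and $b=g(2)-5=11$, which we have excluded.
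\end{proof}

\section{Conclusion and remarks}

Taking $\F=\mathbb{Q}$ and clearing denominators gives matrices with integer entries in all of the theorems above.

We chose $R$ to keep the proof short. Induction on $k$ lowers it to $c^{k+2}$, where $c=k^3+k^2$ as before. If $b\leq\binom{r+k-1}{k-1}$, use corank $k-1$ and append a zero column. Otherwise $m^k\geq k!\,b>r^{k-1}\geq c^{k^2}$, and the inequality $m^k\geq c^{k^2}$ is all that the proof of Theorem~\ref{blarge} needs.

We do not settle Conjecture~\ref{conj} in general. The construction of Section~\ref{corank3} does show where the known exception comes from. For $(6,3,11)$ it asks for three collinear points among four points that form two vertical pairs, and this is the only configuration it ever calls for that cannot be drawn.

\end{document}
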